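# Optimal thresholds for the cutset-projection synchronization test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jafarpour and Bullo proved that a Kuramoto network has a stable synchronized state if $\|B^\top L^\dagger\omega\|_p\le g(\|P\|_p)$, where $P$ is the cutset projection and $g$ is an explicit decreasing function. For $p=\infty$ we replace $\|P\|_\infty$ by $(1+\|P\|_\infty)/2$, and we construct networks showing that the new threshold is asymptotically optimal, including its constant. For $p\le3$ we remove the dependence on the network altogether, and on unweighted graphs we do so for $p\le6$. Both exponents are sharp. We determine the order of the worst-case threshold on $n$ vertices for every $p$, and its exact value for weighted networks when $p=\infty$. We also show that the Dörfler–Chertkov–Bullo test is valid for all weights on a graph if and only if the graph has no cycle of length five or more.

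## 1. Setting and previous results

A *network* $G$ is a connected simple graph with $n\ge2$ vertices, edge set $E$ and weights $a_e>0$. It is *unweighted* if all $a_e=1$. Let $B$ be its incidence matrix, so that $(B^\top x)_e=x_u-x_v$ for $e=(u,v)$. Put $A=\operatorname{diag}(a)$ and $L=BAB^\top$. The Kuramoto model is
$$\dot\theta=\omega-BA\sin(B^\top\theta),\qquad \omega\perp\mathbf 1 .$$
Scalar functions act on vectors entrywise. An entry of an edge vector changes sign when the edge is traversed backwards. Define
$$\mathcal C=\operatorname{Im}B^\top,\qquad P=B^\top L^\dagger BA,\qquad \eta=B^\top L^\dagger\omega .$$
Then $P$ is the projection onto $\mathcal C$ along $\ker BA$. The vector $\eta$ ranges over all of $\mathcal C$, and $\omega=BA\eta$.

For $0<\gamma\le\pi/2$, a *$\gamma$-state* for $\eta$ is a vector $y\in\mathcal C$ with $\|y\|_\infty\le\gamma$ and
$$BA(\sin y-\eta)=0,\qquad\text{equivalently}\qquad P\sin y=\eta .$$
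This is what [1] calls a synchronization manifold in $S^G(\gamma)$. It is unique if it exists (Lemma 1). If $\|y\|_\infty<\pi/2$, it is locally exponentially stable, because the Jacobian $-BA\operatorname{diag}(\cos y)B^\top$ is negative definite on $\mathbf 1^\perp$.

The best possible threshold in a $p$-norm test is
$$\kappa_p(G,\gamma)=\max\{r:\ \text{every }\eta\in\mathcal C\text{ with }\|\eta\|_p\le r\text{ has a }\gamma\text{-state}\}.$$
The maximum exists by compactness, and it is nonincreasing in $p$.

**Norm thresholds.** Jafarpour and Bullo [1] proved three bounds.

- **(T1)** $\kappa_p(G,\gamma)\ge\gamma\,\alpha_p(\gamma)$. Here $\alpha_p(\gamma)$ is the value of a nonconvex problem: the minimum of $\|P\operatorname{diag}(\operatorname{sinc}y)z\|_p$ over $y,z\in\mathcal C$ with $\|y\|_p\le\gamma$ and $\|z\|_p=1$.
- **(T2)** $\kappa_2(G,\gamma)\ge\sin\gamma$ if $G$ is unweighted.
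- **(T3)** $\kappa_p(G,\pi/2)\ge g(\|P\|_p)$, where
$$g(x)=\max_{0\le\beta\le\pi/2}\Big[\sin\beta-\frac{x-1}{2}(\beta-\sin\beta)\Big].$$

The last maximum is attained at $\cos\beta=\frac{x-1}{x+1}$. The function $g$ is strictly decreasing, $g(1)=1$, and $g(x)\sim\frac43x^{-1/2}$ as $x\to\infty$.

The later threshold of Jafarpour, Huang and Bullo [3] is $g(1+2\|I-P\|_\infty)$ in this notation, which is no larger than (T3). To my knowledge, (T2) and (T3) remain the best explicit norm thresholds for general graphs.

Dörfler, Chertkov and Bullo [2] had proposed the test $\|\eta\|_\infty\le\sin\gamma$. They proved it in special cases, including trees, unweighted complete graphs, and cycles of length three or four. They also found counterexamples on longer cycles.

**Certificates for one frequency vector.** For a single given $\omega$, existence of a state is decided by a convex program [4, 5, 8]. Building on convexity, Neupane and Cui [6] and Bačić et al. [7] obtained explicit a posteriori certificates in 2026. With $h=(I-P)\arcsin\eta$, the sufficient condition in [7] reads
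$$\Big|\eta_e-\frac{h_e}2\Big|+\frac12\sqrt{\frac{1-P_{ee}}{a_e}\,h^\top Ah}\ \le\ \sin\gamma\qquad\text{for all }e.\tag{1}$$
These certificates are accurate on benchmark grids, but they do not determine $\kappa_p$.

## 2. New results

**Theorem A (the optimal dependence on $\|P\|_\infty$).**

(a) Every network satisfies
$$\kappa_\infty(G,\gamma)\ge\sin\gamma-\frac{\|P\|_\infty-1}{4}(\gamma-\sin\gamma).$$
In particular, a $\gamma$-state with $\cos\gamma=\frac{\|P\|_\infty-1}{\|P\|_\infty+3}$ exists whenever
$$\|\eta\|_\infty\le g\Big(\frac{1+\|P\|_\infty}{2}\Big).$$

(b) This is asymptotically optimal. Let $K(\rho)=\inf\{\kappa_\infty(G,\pi/2):\|P\|_\infty\le\rho\}$. As $\rho\to\infty$,
$$K(\rho)=g\Big(\frac{1+\rho}2\Big)\big(1+O(\rho^{-1})\big)=\frac{4\sqrt2}{3}\rho^{-1/2}\big(1+O(\rho^{-1})\big).$$

(c) For finite $p$, the exponent $-1/2$ in (T3) can be improved:
$$\kappa_p(G,\pi/2)\ge\kappa_{p+2}(G,\pi/2)\ge\frac{2\sqrt2}{3}\,\|P\|_p^{-\frac12+\frac1{p+2}} .$$

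**Theorem B (the worst case for every $p$).** Let $\kappa^{\rm w}_p(n,\gamma)$ be the infimum of $\kappa_p(G,\gamma)$ over all $n$-vertex networks. Let $\kappa^{\rm u}_p(n,\gamma)$ be the infimum over unweighted ones. Then
$$\kappa^{\rm w}_p(n,\gamma)\ \begin{cases}=\sin\gamma,&1\le p\le3,\\ \asymp n^{\frac1p-\frac13},&3<p\le\infty,\end{cases}
\qquad
\kappa^{\rm u}_p(n,\gamma)\ \begin{cases}=\sin\gamma,&1\le p\le6,\\ \asymp n^{\frac4{3p}-\frac29},&6<p\le\infty.\end{cases}$$
The implied constants depend only on $\gamma$.

Thus (T2) holds with the $6$-norm in place of the $2$-norm, and it holds on all weighted graphs with the $3$-norm. For $p\le3$, the threshold $g(\|P\|_p)$ in (T3) can be replaced by $1$.

For the third theorem, let $k\ge2$ and $0\le r\le1$, and put
$$M_k(r)=\max_{j\in\mathbb Z,\ 0\le j\le (k-1)/2}\Big[(j+1)\arcsin r-(k-1-j)\arcsin\frac{jr}{k-1-j}\Big].$$
Each bracket is strictly increasing in $r$, and the one with $j=0$ equals $\arcsin r$. Hence $M_k(r)=\gamma$ has a unique root $r_k(\gamma)\le\sin\gamma$. For example, $r_2(\gamma)=r_3(\gamma)=\sin\gamma$ and $r_4(\pi/2)=(\frac52-\sqrt2)^{-1/2}$.

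**Theorem C (exact weight-independent tests).** Fix a connected graph and $\gamma\in(0,\pi/2]$.

(a) A vector $\eta\in\mathcal C$ has a $\gamma$-state for every choice of weights (with $\omega=BA\eta$) if and only if $\|\eta\|_\infty\le1$ and
$$\Big|\sum_{f\in\Pi}\arcsin\eta_f\Big|\le\gamma$$
for every simple path $\Pi$ whose endpoints are adjacent. Single edges count as such paths.

(b) If no cycle has more than $k+1$ edges, then $\kappa_\infty(G,\gamma)\ge r_k(\gamma)$ for all weights. Moreover, for $n\ge3$,
$$\kappa^{\rm w}_\infty(n,\gamma)=r_{n-1}(\gamma).$$

(c) The test $\|\eta\|_\infty\le\sin\gamma$ is valid for all weights if and only if the graph has no cycle of length at least five.

(d) If the longest cycle has length $c$, then the infimum of $\kappa_\infty(G,\gamma)$ over all weights is $(1+o(1))(24\gamma/c)^{1/3}$ as $c\to\infty$, uniformly over such graphs.

**Scope.** Theorem A(a) strictly improves (T3) for $p=\infty$ on every network with $\|P\|_\infty>1$. Section 7 gives families on which Theorem C beats (T1) and (1) by factors of order at least $n^{1/6}$. I do not claim that it beats these two on every instance, or that the exponent in A(c) is optimal. All nonexistence statements concern $\gamma$-states, the class of states studied in [1].

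## 3. Three lemmas

Extend $\sin$ from $[-\pi/2,\pi/2]$ to an odd increasing bijection $\phi:\mathbb R\to\mathbb R$, using slope $1$ outside that interval. Put $F(y)=P\phi(y)$ for $y\in\mathcal C$. The first lemma uses the standard convex formulation.

**Lemma 1.** The map $F$ is a homeomorphism of $\mathcal C$, and $\eta$ has a $\gamma$-state if and only if $\|F^{-1}(\eta)\|_\infty\le\gamma$. For all $p,q\in[1,\infty]$,
$$\kappa_p(G,\gamma)\ge\min\{\|P\sin y\|_p:\ y\in\mathcal C,\ \|y\|_q=\gamma\},$$
with equality when $q=\infty$.

*Proof.* Let $\Phi'=\phi$. The equation $F(y)=\eta$ characterizes the critical points on $\mathcal C$ of the strictly convex, coercive function $\sum_fa_f(\Phi(y_f)-\eta_fy_f)$. So $F$ is a continuous bijection. Since $F(y)-y$ is bounded, $F$ is proper, and hence a homeomorphism. The criterion for a $\gamma$-state follows.

If $\|\eta\|_p$ is below the stated minimum, the curve $F^{-1}(t\eta)$, $0\le t\le1$, starts at $0$ and never meets the sphere $\|y\|_q=\gamma$. Its endpoint is therefore a $\gamma$-state. Conversely, if $\|y\|_\infty=\gamma$, then $F((1+\varepsilon)y)$ has no $\gamma$-state and tends to $P\sin y$ as $\varepsilon\downarrow0$. ∎

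For positive weights $b$ on the same graph, let $L_b$ and $P_b$ be the corresponding Laplacian and projection. Row $e=(u,v)$ of $P_b$ is
$$i=\operatorname{diag}(b)B^\top L_b^\dagger(\mathbf 1_u-\mathbf 1_v).$$
This is the unit electrical current from $u$ to $v$ with conductances $b$. We use standard facts about such currents: Thomson's principle, reciprocity and the maximum principle [9]. Their $\ell_1$ norms have been studied in connection with routing; see [10].

**Lemma 2.** (a) The current $i$ is a convex combination of signed indicator vectors of simple $u$–$v$ paths along which the potential decreases. In particular, $\|i\|_\infty\le1$ and $\|i\|_1\le n-1$.

(b) If $\frac13\le b_f\le1$ for all $f$, then $\|i\|_2^2\le3$ and $\|i\|_1\le3n^{2/3}$.

*Proof.* Current flows downhill, so it contains no directed cycle. Part (a) is then the path decomposition of an acyclic unit flow.

For (b), Thomson's principle gives $\sum_fi_f^2\le\sum_fi_f^2/b_f\le1/b_e\le3$. We now use a counting argument familiar from maximum-flow algorithms [11]. Number the vertices in order of decreasing potential, and let $d_f\ge1$ be the difference between the numbers of the ends of $f$. By (a), $\sum_f|i_f|d_f\le n$. So the edges with $d_f>n^{1/3}$ contribute at most $n^{2/3}$ to $\|i\|_1$. The graph is simple, so there are at most $n^{4/3}$ other edges. By Cauchy–Schwarz they contribute at most $\sqrt3\,n^{2/3}$. ∎

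Put $\zeta(t)=\arcsin t-t$ and $\Delta(r)=\arcsin r-2\arcsin(r/2)$. The Taylor coefficients of $\arcsin$ are nonnegative. Hence, for $0<s\le1$, $|t|\le s$ and $0\le r\le1$,
$$|\zeta(t)|\le\zeta(s)\,|t/s|^3,\qquad \zeta(s)\le(\tfrac\pi2-1)s^3,\qquad \Delta(r)\ge r^3/8.\tag{2}$$

The proof in [1] replaces the sine by its secant through the origin. We use the secant through $\arcsin\eta_f$ instead.

**Lemma 3.** Let $\eta\in\mathcal C$ with $\|\eta\|_\infty\le1$. Put $y=F^{-1}(\eta)$, $w=\arcsin\eta$, and
$$b_f=a_f\,\frac{\phi(y_f)-\phi(w_f)}{y_f-w_f},$$
with $b_f=a_f$ if $y_f=w_f$. Then $0<b_f\le a_f$ and
$$y=P_b\arcsin\eta=\eta+P_b\,\zeta(\eta).$$

*Proof.* The bounds on $b$ hold because $\phi$ is strictly increasing and $1$-Lipschitz. We have $B\operatorname{diag}(b)(y-w)=BA(\phi(y)-\eta)=0$, so $P_b(y-w)=0$. Finally, $P_b$ fixes $y$ and $\eta$. ∎

## 4. Proof of Theorem A

### Part (a)

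We approximate the sine uniformly by a linear function, in the manner of Chebyshev. Put $D=\gamma-\sin\gamma$ and $Q(u)=(\gamma u-\sin\gamma u)/D$.

For $0\le u\le1$ we have $u^3\le Q(u)\le u$. The upper bound is convexity. The lower bound holds because
$$\frac{t-\sin t}{t^3}=\frac12\int_0^1(1-s)^2\cos(ts)\,ds$$
decreases on $(0,\pi]$. Also $u^3-\frac34u+\frac14=(u+1)(u-\frac12)^2\ge0$. Since $Q$ is odd, these facts give
$$|Q(u)-\tfrac34u|\le\tfrac14\qquad(|u|\le1).$$

If $y\in\mathcal C$ and $\|y\|_\infty=\gamma$, it follows that $\sin y=(1-\frac{3D}{4\gamma})y+z$ with $\|z\|_\infty\le D/4$. As $Py=y$,
$$\|P\sin y\|_\infty\ge\gamma-\frac{3D}4-\frac{\|P\|_\infty D}4=\sin\gamma-\frac{\|P\|_\infty-1}{4}D .$$
Apply Lemma 1, and then optimize over $\gamma$. ∎

### Part (c)

Lemma 2(a) gives $\|P\|_{1\to\infty}\le1$. Put $q=p+2$. Riesz–Thorin interpolation with $\|P\|_{p\to p}$, at parameter $p/q$, gives
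$$\|P\|_{q/3\to q}\le\Lambda:=\|P\|_p^{p/q}.$$
(For a real matrix, both endpoint norms are the same over $\mathbb R$ and $\mathbb C$.) Let $\gamma=\sqrt{2/\Lambda}$, which is less than $\pi/2$ because $\Lambda\ge1$. For $y\in\mathcal C$ with $\|y\|_q=\gamma$,
$$\|P\sin y\|_q\ge\gamma-\Lambda\|y-\sin y\|_{q/3}\ge\gamma-\Lambda\gamma^3/6=\tfrac23\gamma .$$
Apply Lemma 1. ∎

### Part (b)

Put $\delta(\beta)=\frac13(2\sin\frac\beta2-\sin\beta)$. We will prove that, for $\rho>4$,
$$g\Big(\frac{1+\rho}2\Big)\le K(\rho)\le U:=\max_{0\le\beta\le\pi/2}\big[\sin\beta-(\rho-4)\delta(\beta)\big].\tag{3}$$

This implies (b). Indeed, both outer terms are maxima of functions of the form $\beta-\rho\beta^3/24+O(\beta^3+\rho\beta^5)$. For large $\rho$, both functions are negative when $\beta\ge C\rho^{-1/2}$, with $C$ an absolute constant. So both maxima equal $\frac{4\sqrt2}3\rho^{-1/2}+O(\rho^{-3/2})$.

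The lower bound in (3) is part (a). For the upper bound we build networks recursively, so that each stage creates a larger phase difference. Copies of the previous stage are placed across balanced Wheatstone bridges, which prevents $\|P\|_\infty$ from growing from stage to stage.

Note that $0<U<1$, and fix $r\in(U,1)$. For an edge $f$ of a network $H$, let $\ell_H(f)$ be the $\ell_1$ norm of the unit current between its ends. Then $\|P\|_\infty=\max_f\ell_H(f)$.

Call $\beta\in[\arcsin r,\pi/2]$ *attainable* if for every $\varepsilon>0$ there are a network $H$, a marked edge $e$, and vectors $y,\eta\in\mathcal C$ and $z\in\mathbb R^E$ such that:

1. $y_e=\|y\|_\infty=\beta$, $\eta_e=r$ and $\|\eta\|_\infty\le r+\varepsilon$;
2. $BA(\sin y-\eta-z)=0$ and $\|z\|_\infty\le\varepsilon$;
3. $\ell_H(e)<\rho-3$, and $\ell_H(f)<\rho$ for every edge $f$.

A single edge shows that $\arcsin r$ is attainable.

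**Claim.** Suppose that $\beta$ is attainable, $\beta<\beta'\le\pi/2$, and $\sin\beta'-r<(\rho-4)\delta(\beta)$. Then $\beta'$ is attainable.

The last hypothesis holds whenever $\beta'-\beta<r-U$, since then $\sin\beta'-r<\sin\beta-U\le(\rho-4)\delta(\beta)$. So finitely many applications of the claim show that $\pi/2$ is attainable. Lemma 1 then gives
$$K(\rho)\le\|P\sin y\|_\infty=\|\eta+Pz\|_\infty\le r+(1+\rho)\varepsilon .$$
Letting $\varepsilon\downarrow0$ and $r\downarrow U$ proves (3). It remains to prove the claim.

**Construction.** Given $\varepsilon$, take $H,e,y,\eta,z$ for $\beta$ with tolerance $\varepsilon/2$, and put $\lambda=\ell_H(e)$. We will first choose a large integer $k$, and then a large $W\ge2$. Implied constants may depend on everything except $W$.

Take disjoint copies $H_0,\dots,H_k$ of $H$, with all weights multiplied by $W^2$. Keep $y,\eta,z$ on each copy. Let $(u_j,v_j)$ be the marked edge of $H_j$. Add vertices $u,v,m_0,\dots,m_{k-1}$ and the following edges, where $0\le j<k$.

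| edge | weight | $y$ | $\eta$ |
|---|---|---|---|
| $(u_j,v_{j+1})$ | $1$ | $\beta+\beta'/k$ | $r+r/k$ |
| $(v_j,m_j)$, $(m_j,u_{j+1})$ | $2$ | $(-\beta+\beta'/k)/2$ | $(-r+r/k)/2$ |
| $(u,v_0)$, $(u_k,v)$ | $W$ | $\beta/2$ | $r/2$ |
| $(u,u_0)$, $(v_k,v)$ | $W$ | $-\beta/2$ | $-r/2$ |
| $e'=(u,v)$ | $a'$ | $\beta'$ | $r$ |

The three edges in the first two rows form *cell $j$*. The four edges of weight $W$ are the *end edges*. Call the whole network $H'$, and mark $e'$.

The flow $A(\sin y-\eta)$ carries the total amount
$$T=\sin\Big(\beta+\frac{\beta'}k\Big)-2\sin\frac{\beta-\beta'/k}{2}-\frac{2r}k$$
across each cell. Set $a'=-T/(\sin\beta'-r)$. As $k\to\infty$ we have $T\to-3\delta(\beta)$. By the hypothesis of the claim, $a'$ therefore tends to a limit larger than $3/(\rho-4)$. Fix $k$ so large that $a'>0$ and
$$\frac{3+4/k}{a'}<\rho-4,\qquad \lambda+3+\frac3k<\rho,\qquad \beta+\frac{\beta'}k\le\beta',\qquad \frac rk\le\varepsilon .\tag{4}$$

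**Condition 1.** The vector $y$ comes from the potential
$$x_u=0,\quad x_v=-\beta',\quad x_{u_j}=\frac\beta2-\frac{j\beta'}k,\quad x_{v_j}=-\frac\beta2-\frac{j\beta'}k,\quad x_{m_j}=-\frac{(j+\frac12)\beta'}k .$$
This potential extends to each copy because $x_{u_j}-x_{v_j}=\beta$. Replacing both $\beta$ and $\beta'$ by $r$ gives a potential for $\eta$. So $y,\eta\in\mathcal C$. The required bounds follow from the table and (4).

**Condition 2.** Put $z=-T/(2W)$ on the end edges, and $z=0$ on the other new edges. Consider the flow $A(\sin y-\eta-z)$. Inside each copy it is a circulation. It carries a total of $T$ across each cell and across each pair of end edges, and it carries $-T$ on $e'$.

The flow is therefore conserved at every vertex other than the $u_j$ and $v_j$. The imbalances at $u_j$ and $v_j$ are opposite and of size $O(W)$. The edge $(u_j,v_j)$ has weight $a_eW^2$, so changing $z$ there by $O(1/W)$ removes both. For large $W$ we still have $\|z\|_\infty\le\varepsilon$.

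**Condition 3 for the marked edge.** Let $N=H'-e'$, and let $J$ be the unit current from $u$ to $v$ in $N$. Both strands of each cell have resistance $1$. Hence $J$ equals $\frac12$ on all cell edges and end edges, and it vanishes inside all copies. Thus $\|J\|_1=\frac{3k}2+2$, and the resistance of $N$ between $u$ and $v$ is $R=\frac k2+\frac1W$.

In $H'$, the fraction of a $u$–$v$ current that passes through $N$ is $1/(1+a'R)\le2/(a'k)$. By (4),
$$\ell_{H'}(e')\le1+\frac{3+4/k}{a'}<\rho-3 .$$

**Condition 3 for the other edges.** Let $f\ne e'$. Let $i$ be the unit current in $N$ between the ends of $f$, and let $V$ be the voltage it creates between $u$ and $v$. The corresponding current in $H'$ is
$$i+\frac{V}{R+1/a'}\,(\mathbf 1_{e'}-J).$$
By reciprocity, $V$ is the voltage that $J$ creates across $f$. So $|V|\le\frac12$, and $V=0$ if $f$ lies in a copy. Consequently
$$\ell_{H'}(f)\le\ell_N(f)+\frac32+\frac3k,\qquad\text{and}\quad \ell_{H'}(f)=\ell_N(f)\ \text{ if $f$ lies in a copy}.\tag{5}$$

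We now find the limit of $\ell_N(f)$ as $W\to\infty$. For each $j$, the edges of $N$ outside $H_j$ form a left part and a right part. Each part is attached only at $u_j$ and $v_j$, by edges of weight at most $W$. Since $\|i\|_\infty\le1$, the voltage between $u_j$ and $v_j$ is $O(W^{-2})$.

If a part does not contain $f$, the maximum principle shows that its potentials vary by $O(W^{-2})$. So only $O(1/W)$ current enters it. By Lemma 2(a), deleting this part changes $\ell_N(f)$ by $O(1/W)$.

A current of size $t$ that passes through a copy contributes $t\lambda$ to the $\ell_1$ norm, and the resistance of a copy is $O(W^{-2})$. This leaves three cases.

- If $f$ lies in a copy, only that copy remains. Then $\ell_N(f)\to\ell_H(f)<\rho$.
- If $f$ lies in cell $j$, what remains is the loop formed by that cell, $H_j$ and $H_{j+1}$. The limit is $\frac12+\frac12(2\lambda+2)$ if $f$ has weight $1$, and $\frac34+\frac14(2\lambda+2)$ if $f$ has weight $2$.
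- If $f$ is an end edge, what remains is the loop formed by two end edges and one copy. The limit is $\frac12+\frac12(\lambda+1)$.

In the last two cases the limit is at most $\lambda+\frac32$. By (4) and (5), every edge satisfies $\ell_{H'}(f)<\rho$ once $W$ is large. This proves the claim, and with it Theorem A. ∎

## 5. Proof of Theorem B

Put $s=\sin\gamma$. On a tree $P=I$, so Lemma 1 gives $\kappa_p(G,\gamma)=s$. Hence both infima are at most $s$. By monotonicity in $p$, it suffices to treat $p\ge3$ in the weighted case and $p\ge6$ in the unweighted case.

**Weighted lower bound.** Let $p\ge3$ and $\|\eta\|_p\le s\,n^{1/p-1/3}$. Then $\|\eta\|_\infty\le s$. By Hölder's inequality, $\sum_{f\in\Pi}|\eta_f|^3\le s^3$ on every simple path $\Pi$. Let $y=F^{-1}(\eta)$. Lemmas 3 and 2(a), together with (2), give
$$|y_e|\le|\eta_e|+\max_\Pi\sum_{f\in\Pi}|\zeta(\eta_f)|\le s+\zeta(s)=\gamma .$$
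Thus $\kappa_p(G,\gamma)\ge n^{1/p-1/3}\sin\gamma$.

**Unweighted lower bound for $p=6$.** This step refines the energy argument of [5, 6, 7] by treating the critical edge separately. Let $\|\eta\|_6\le s$, $y=F^{-1}(\eta)$ and $\xi=\phi(y)-\eta$. Since $B\xi=0$ and $y-\eta\in\mathcal C$,
$$\sum_f\xi_f(y_f-\eta_f)=0.$$
As $\phi$ is increasing and $1$-Lipschitz, $\xi_f(y_f-\arcsin\eta_f)\ge\xi_f^2$. Therefore
$$\xi_f(y_f-\eta_f)\ge\xi_f^2+\xi_f\zeta(\eta_f)\ge-\tfrac14\zeta(\eta_f)^2 .$$

Suppose that $|y_e|>\gamma$ for some $e$, and orient $e$ so that $y_e>\gamma$. Put $t=\eta_e/s\in[-1,1]$. Then $\xi_e>s(1-t)$ and $y_e-\eta_e>\gamma-s=\zeta(s)$. By (2),
$$\sum_{f\ne e}\zeta(\eta_f)^2\le\zeta(s)^2(1-t^6)\le6\zeta(s)^2(1-t).$$
Summing over all edges gives
$$0>(1-t)\,\zeta(s)\,\big(s-\tfrac32\zeta(s)\big).$$
The right side is nonnegative by (2), because $\frac32(\frac\pi2-1)<1$. This contradiction shows that $\kappa_6(G,\gamma)\ge\sin\gamma$.

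**Unweighted lower bound for $p>6$.** By Lemma 1, choose $y\in\mathcal C$ with $y_e=\|y\|_\infty=\gamma$ such that $\eta=P\sin y$ has norm $r:=\|\eta\|_p=\kappa_p(G,\gamma)$. We show that
$$r\ge\tfrac\gamma4\,n^{\frac4{3p}-\frac29}.\tag{6}$$

We may assume $r<\gamma/4$. Then $w=\arcsin\eta$ satisfies $\|w\|_\infty\le\pi/6$. The weights in Lemma 3 therefore obey
$$1\ge b_f=\cos\frac{y_f+w_f}2\,\operatorname{sinc}\frac{y_f-w_f}2\ge\cos\frac\pi3\,\operatorname{sinc}\frac\pi3>\frac13$$
when $y_f\ne w_f$, and $b_f=1$ otherwise. Let $i$ be row $e$ of $P_b$, and let $1/q=1-3/p$. Lemma 3, (2), Hölder's inequality and Lemma 2(b) give
$$\tfrac34\gamma\le\sum_f|i_f||\eta_f|^3\le\|i\|_q\,r^3\le\|i\|_1^{1-6/p}\|i\|_2^{6/p}r^3\le3n^{\frac23(1-\frac6p)}r^3 .$$
This implies (6).

**Upper bounds.** We may assume that $n$ is large. Consider a ring on the vertices $0,\dots,k$, where $k$ is a multiple of $3$ and $r:=7k^{-1/3}\le\frac12$. Give the edge $e=(0,k)$ weight $1$. Give the edges $(j-1,j)$ any weights $a_j\ge4$ with $\sum_j1/a_j\le4$. Put $\eta_e=0$, and let $(\eta_1,\dots,\eta_k)$ repeat the pattern $(r,-r/2,-r/2)$. Then $\eta\in\mathcal C$.

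This $\eta$ has no $\frac\pi2$-state. If $y$ were one, flow conservation would give $a_j(\sin y_j-\eta_j)=-\sin y_e$, and so $|\sin y_j-\eta_j|\le1/a_j\le\frac14$. Since $\arcsin$ is $2$-Lipschitz on $[-\frac34,\frac34]$, we would get
$$y_e=\sum_jy_j\ge\frac k3\Delta(r)-2\sum_j\frac1{a_j}\ge\frac{343}{24}-8>\frac\pi2 .$$

For weighted networks, take $k=3\lfloor(n-1)/3\rfloor$ and $a_j=k$. Then $\|\eta\|_p\le7k^{1/p-1/3}$.

For unweighted networks, take $t=\lfloor(n/3)^{1/3}\rfloor$ and $k=3t^2$. Replace each of the vertices $1,\dots,k-1$ by a layer of $t$ vertices. Join consecutive layers completely, and keep the edge $e$. Put the value $\eta_j$ on every edge from layer $j-1$ to layer $j$.

By uniqueness, a $\frac\pi2$-state would be invariant under permutations within layers. It would therefore give a state of the ring with $a_1=a_k=t$ and all other $a_j=t^2$, which we have just excluded. The graph has at most $3t^3\le n$ vertices, and $\eta$ has at most $3t^4$ nonzero entries. Hence
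$$\|\eta\|_p=O\big(t^{4/p-2/3}\big)=O\big(n^{\frac4{3p}-\frac29}\big).$$

In both cases, add pendant edges with $\eta=0$ to reach exactly $n$ vertices. A state of the enlarged network would restrict to a state of the original one. ∎

## 6. Proof of Theorem C

**(a)** Suppose the condition holds. By Lemmas 3 and 2(a), for any weights, each entry $F^{-1}(\eta)_e$ is a convex combination of the sums $\sum_{f\in\Pi}\arcsin\eta_f$ over simple paths joining the ends of $e$. So a $\gamma$-state exists.

Conversely, suppose a $\gamma$-state exists for all weights. Let $\Pi$ be a simple path joining the ends of $e$, and extend it to a spanning tree. Give the tree edges weight $1$ and all other edges weight $\varepsilon$. As $\varepsilon\to0$, the $\gamma$-states have a subsequential limit $y\in\mathcal C$ with $\|y\|_\infty\le\gamma$.

The restriction of $\sin y-\eta$ to the tree is a circulation, so it vanishes. Hence $|\eta_f|\le1$ on $\Pi$, and $|\sum_{f\in\Pi}\arcsin\eta_f|=|y_e|\le\gamma$.

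**(b)** We first show that, for $0<r\le1$,
$$M_k(r)=\max\Big\{\sum_{i=1}^k\arcsin t_i:\ |t_i|\le r,\ \Big|\sum_it_i\Big|\le r\Big\}.\tag{7}$$
Choose a maximizer with as few coordinates in $(0,r)$ as possible. By monotonicity, $\sum_it_i=r$. By strict concavity of $\arcsin$ on $[-r,0]$, all nonpositive coordinates have a common value $-\tau$.

Suppose some coordinate $t$ lies in $(0,r)$. By strict convexity on $[0,r]$, it is the only one. Since the sum is $r$, the other coordinates cannot all be integer multiples of $r$. So there is a coordinate $-\tau$ with $0<\tau<r$. The first-order condition $\arcsin'(t)=\arcsin'(-\tau)$ forces $t=\tau$. Replacing this pair by $(0,0)$ gives a maximizer that contradicts our choice.

Thus $j+1$ coordinates equal $r$ for some $j\ge0$, and the others equal $-jr/(k-1-j)$. This is feasible exactly when $j\le(k-1)/2$, which proves (7).

If no cycle has more than $k+1$ edges, every path in (a) has at most $k$ edges. The sum of $\eta$ along such a path is the value of $\eta$ on the edge joining its ends. Padding with zeros and applying (7) and (a) gives $\kappa_\infty(G,\gamma)\ge r_k(\gamma)$.

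On the ring with $k+1$ vertices, every feasible vector in (7) defines an $\eta\in\mathcal C$ with $\|\eta\|_\infty\le r$. So for every $r>r_k(\gamma)$, some $\eta$ of norm at most $r$ violates the condition in (a). (For $r>1$ this is immediate.) Taking $k=n-1$ gives $\kappa_\infty^{\rm w}(n,\gamma)=r_{n-1}(\gamma)$.

**(c)** If no cycle has more than four edges, apply (b) with $r_3(\gamma)=\sin\gamma$.

Now suppose there is a cycle with $k+1\ge5$ edges. Delete one of its edges to obtain a path $\Pi$, and put $j=\lfloor(k-1)/3\rfloor\ge1$. Assign potentials to the successive vertices of $\Pi$ as follows: the block $(r,0,r/2)$ repeated $j$ times, then $r$, then zeros. Give all other vertices potential $0$.

All potentials lie in $[0,r]$. So the resulting $\eta$ satisfies $\|\eta\|_\infty\le r$ on the whole graph, including any chords of the cycle. By (2),
$$\sum_{f\in\Pi}\arcsin\eta_f=\arcsin r+j\Delta(r)\ge\arcsin r+jr^3/8 .\tag{8}$$
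This exceeds $\gamma$ for some $r<\sin\gamma$. By (a), the test fails for some weights.

**(d)** Let $k=c-1$. For large $k$, (8) and (a) bound the infimum above by $(8\gamma/j)^{1/3}\sim(24\gamma/k)^{1/3}$.

For $t\le r$ we have $r^3+3r^2t-4t^3=(r-t)(r+2t)^2\ge0$. So every feasible vector in (7) satisfies $\sum_it_i^3\le(k+3)r^3/4$. Hence
$$M_k(r)\le r+\frac{(k+3)r^3}{24}+O(kr^5).$$
This gives $r_k(\gamma)\ge(1-o(1))(24\gamma/k)^{1/3}$, and (b) completes the proof. ∎

## 7. Comparison with (T1) and with certificate (1)

**The test (T1), even if computed exactly, can lose a factor of order $n^{1/6}$.** Take a path of $k=3j$ edges of weight $1$, and close it by an edge $e$ of weight $k^{-2}$. Along the path, let $y$ repeat $(\gamma,-\gamma,0)$ and let $w$ repeat $(\frac12,\frac12,-1)$. Put $y_e=w_e=0$, so that $y,w\in\mathcal C$.

Define $z\in\mathcal C$ by $z_f=w_f/\operatorname{sinc}y_f$ on the path. Then
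$$z_e=j\Big(\frac\gamma{\sin\gamma}-1\Big)\in\Big[\frac{j\gamma^2}6,\ j\Big],\qquad\text{so}\quad \|z\|_\infty\ge\max\Big(1,\frac{j\gamma^2}6\Big)\ge\gamma\sqrt{j/6}.$$
We have $\operatorname{diag}(\operatorname{sinc}y)z=w+z_e\mathbf 1_e$. The effective resistance across $e$ is at most $k$, so $\|P\mathbf 1_e\|_\infty\le1/k$. Thus $\|P\operatorname{diag}(\operatorname{sinc}y)z\|_\infty\le2$, and
$$\gamma\,\alpha_\infty(\gamma)\le9k^{-1/2}\qquad\text{for every }\gamma .$$
On the same network, Theorem C gives the explicit threshold $r_k(\gamma)\sim(24\gamma/k)^{1/3}$.

**So can the certificate (1).** Take the unweighted graph $K_{2,2t}$. Give the two hubs potentials $r$ and $0$. Give $t$ of the other vertices potential $0$, and the remaining $t$ potential $r/2$. The resulting $\eta$ has $\|\eta\|_\infty=r$.

Orient all paths from the first hub to the second. The cycle space consists of the vectors that are constant on each of these two-edge paths and have total sum zero. Hence $h_f=\pm\Delta(r)/4$ on every edge, and $1-P_{ee}=\frac{2t-1}{4t}\ge\frac14$. The second term in (1) is therefore at least $\sqrt t\,r^3/64$.

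So (1) fails once $r>4t^{-1/6}$. The graph has no cycle longer than four, so Theorem C(c) certifies every $r\le\sin\gamma$.
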